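# An Oka principle for holomorphic matrix factorizations on Stein manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Babalic, Doryn, Lazaroiu and Tavakol identified the D-brane category of a Landau–Ginzburg pair $(X,W)$, with $X$ Stein, with a category of factorizations over the non-Noetherian ring $\mathcal O(X)$. We determine this category from a neighbourhood of the singular locus of $W^{-1}(0)$ and the topology of $W^{-1}(0)$. A factorization defined near the singular locus extends to $X$, up to homotopy equivalence, exactly when its cokernel extends stably as a topological vector bundle. For isolated singularities and odd $\dim X$ there is no obstruction, and the category is the bounded product of the local categories. This fails in every even dimension. We also prove an analytic Buchweitz–Orlov theorem.

## 1. Introduction

Let $X$ be a connected Stein manifold of dimension $d\ge1$ and $W$ a non-constant holomorphic function on $X$. No Calabi–Yau condition is needed. Put
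$$Y=(W^{-1}(0),\mathcal O_X/W),\qquad S=\{W=0,\ dW=0\},\qquad Y^*=Y\setminus S .$$
The space $Y$ may be non-reduced. For $U\subset X$ open, write $Y_U=Y\cap U$ and $Y_U^*=Y^*\cap U$.

A *factorization* $b$ on a Stein open set $U$ is a pair of holomorphic bundle maps $\varphi:E^1\to E^0$ and $\psi:E^0\to E^1$ whose two composites equal $W$. Ranks are required to be bounded, which is automatic if $U$ is connected. Let $\mathsf T(U)$ be the homotopy category of factorizations. The sheaf $\operatorname{cok}b=\operatorname{coker}\varphi$ is maximal Cohen–Macaulay (MCM) on $Y_U$ and locally free on $Y_U^*$.

### Previous results

The main theorem of [BDLT] states that the twisted Dolbeault category of D-branes is equivalent to the categories of holomorphic and of projective factorizations:
$$\mathrm{HDF}(X,W)\simeq \mathrm{HF}(X,W)\simeq\mathrm{HPF}(X,W).$$
The even part of these categories is $\mathsf T(X)$, and odd morphisms are even morphisms into the shift. That theorem does not compute $\mathsf T(X)$, and the relation with a singularity category is left open in [BDLT, §7.5].

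Doryn, Lazaroiu and Tavakol [DLT] settled both questions for $d=1$ and $S$ finite, using Smith normal forms. I know of no such result for general Stein manifolds of higher dimension, or for infinite $S$.

In the Noetherian setting, factorizations are equivalent to singularity categories [Ei, Bu, O1]. These depend only on a neighbourhood of the singular locus up to direct summands [O2, Dy]. The missing summands are measured by the algebraic group $K_{-1}$; see [O2] and [KPS, §2]. Topological K-classes have been attached to factorizations in [BvS, Bro, Sh]. We show that on Stein manifolds topological classes also decide existence.

### New results

Throughout, $K^*$ is representable topological complex K-theory. The first theorem makes no assumption on $S$.

**Theorem A (Oka principle).** *Let $U\subset X$ be any Stein open neighbourhood of $S$.*

1. *Restriction $\mathsf T(X)\to\mathsf T(U)$ is fully faithful, and every object of $\mathsf T(U)$ is a direct summand of an object in the image.*
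2. *For $b\in \mathsf T(U)$ and $M=\operatorname{cok}b$, the following are equivalent.*
   - *(a) $b$ is isomorphic to the restriction of an object of $\mathsf T(X)$.*
   - *(b) There are topological vector bundles of bounded rank, $P$ on $Y_U$ and $G$ on $Y^*$, with $M\oplus P\cong G$ over $Y_U^*$.*
   - *(c) There are classes of bounded rank $\kappa\in K^0(Y^*)$ and $\kappa'\in K^0(Y_U)$ with $[M]=\kappa-\kappa'$ in $K^0(Y_U^*)$.*

Now suppose that $S$ is discrete, possibly infinite. Let $\mathsf T_p$ be the homotopy category of matrix factorizations of $W$ over $\mathcal O_{X,p}$. Let $\prod^{\rm b}_{p\in S}\mathsf T_p$ be the full subcategory of the product consisting of families represented by matrices of uniformly bounded size.

Such a family $(b_p)$ is defined on a disjoint union $U$ of small balls $B_p$. We choose them so that $Y\cap B_p$ is the open cone on the link $L_p$. The cokernel of $b_p$ gives a vector bundle $M_p$ on $L_p$. For a cohomology theory $h$, the cover $Y=Y_U\cup Y^*$ gives a Mayer–Vietoris boundary map
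$$\partial:\prod_p h^m(L_p)\to h^{m+1}(Y).$$

**Theorem B (isolated singularities).** *If $S$ is discrete, the germ functor*
$$\mathsf T(X)\longrightarrow {\prod_{p\in S}}^{\rm b}\ \mathsf T_p$$
*is fully faithful and identifies its target with the idempotent completion of $\mathsf T(X)$. Moreover:*

1. *If $d$ is odd, it is an equivalence.*
2. *If $d=2$, then $(b_p)$ is in the essential image if and only if there are bounded families of integers $(m_Z)$ and $(m_p)$, indexed by the irreducible components $Z$ of $Y$ and by $S$, such that $M_p$ has rank $m_Z-m_p$ on every branch of $Z$ at $p$.*
3. *If $d=2k+2\ge4$, then $(b_p)$ is in the essential image if and only if*
$$\partial\big([M_p]-\operatorname{rk}M_p\big)_p=0\quad\text{in }K^1(Y).$$
*This holds whenever all links are rational homology spheres. For $d=4,6$ it is equivalent to $\partial(c_k(M_p))_p=0$ in $H^{d-1}(Y;\mathbb Z)$.*
4. *For every even $d$ there is a cubic polynomial on $\mathbb C^d$, with $S$ a single point, for which the functor is not an equivalence.*

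Theorem B covers every Stein model with compact critical set, which is the case of physical interest in [BDLT]. The algebraic analogue of part 1 is false (Example 6.2).

Let $D_{sg}(Y)$ be the Verdier quotient of $D^b_{\rm coh}(\mathcal O_Y)$ by the objects that are locally perfect. For $C\in D^b_{\rm coh}(\mathcal O_Y)$ put $h_k(C,y)=\dim H^{-k}(C_y\otimes^L\mathbb C)$. As recalled in §4, these numbers are independent of $k$ for large $k$, uniformly in $y$. Call the stable value $h_\infty(C,y)$, and put
$$\chi(C,y)=\sum_{k\le 2l}(-1)^kh_k(C,y)\qquad(l\gg0).$$

**Theorem C (analytic Buchweitz–Orlov theorem).** *The functor $\operatorname{cok}:\mathsf T(X)\to D_{sg}(Y)$ is fully faithful. An object $C$ is in its essential image if and only if $h_\infty(C,\cdot)$ is bounded and $\chi(C,\cdot)$ is the sum of a bounded function and a locally constant function. The functor is an equivalence if and only if $S$ is finite.*

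The main tool is Theorem D in §3, an Oka principle for splitting idempotents modulo free sheaves. It holds on any closed complex subspace of $\mathbb C^q$.

**Sources of ideas.** The obstruction in Theorem D is modelled on the exponential map of operator K-theory. The theorem is a holomorphic analogue of the Melrose–Piazza criterion for spectral sections [MP]. A related homotopy invariance of $K_{-1}$ for Banach rings is proved in [Ao]. Lemma 2.3 adapts Serre's splitting theorem and Bass's cancellation theorem; compare [DPY]. Induction over boxes is Cartan's method, and the Koszul argument in §5 is standard in the algebraic theory.

## 2. Coherent sheaves modulo free sheaves

In §§2–3, $Y$ is any closed complex subspace of $\mathbb C^q$, possibly non-reduced. Put $n=\dim Y$ and $\mathcal O=\mathcal O_Y$. "Sheaf" means coherent sheaf. We refer to Cartan's theorems as Cartan A and Cartan B.

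For a sheaf $M$, let $M(y)=M_y/\mathfrak m_yM_y$ and $\mu_M(y)=\dim M(y)$. Let $f_M(y)$ be the rank of the evaluation pairing $M_y\times M_y^\vee\to\mathbb C$. This is the largest rank of a free summand of $M_y$. Put $\sigma_M=\mu_M-f_M$. All three functions are additive in direct sums. Call $M$ *bounded* if $\mu_M$ is bounded.

**Lemma 2.1** ([Fo, Kr]). *A bounded sheaf on a Stein open set is generated by finitely many sections.*

*Proof.* Let $m=\max\mu_M>0$. Choose a point on each irreducible component of the analytic set $\{\mu_M=m\}$. These points form a closed discrete set, so Cartan B gives a section $s$ that is non-zero in each of their fibres. For $M/\mathcal Os$, the locus $\{\mu=m\}$ has smaller dimension. Induct on this dimension and on $m$. ∎

Call a morphism *null* if it factors locally through finite free sheaves. Write $\phi\equiv\phi'$ if $\phi-\phi'$ is null. The null morphisms form the image of $M^\vee\otimes N\to\mathcal Hom(M,N)$. Denote the coherent cokernel by $\underline{\mathcal Hom}(M,N)$, and call its sections *stable morphisms*. Stable morphisms can therefore be glued.

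On a Stein open set, Cartan B gives two facts:

- Every stable morphism is represented by a morphism.
- If $\beta:\mathcal O^m\to N$ is surjective, every null morphism into $N$ has the form $\beta\alpha$.

When discussing stable morphisms we identify $M\oplus P$ with $M$ for $P$ locally free.

**Lemma 2.2.** *A stable isomorphism $\phi:M\to M'$ of bounded sheaves on a Stein open set is represented by an isomorphism $M\oplus\mathcal O^m\to M'\oplus P$, with $P$ locally free of bounded rank. In particular $\sigma_M=\sigma_{M'}$, and $\mu_M-\mu_{M'}$ is locally constant.*

*Proof.* Choose a surjection $\beta:\mathcal O^m\to M'$ and a stable inverse $\phi'$. Then $1-\phi\phi'=\beta\alpha$ for some $\alpha$. So $(\phi,\beta):M\oplus\mathcal O^m\to M'$ is a split surjection. It is a stable isomorphism, so the identity of its kernel $P$ is null. Hence $P$ is locally free. ∎

A *block* is a set $\Delta=Y\cap Q$, where $Q\subset\mathbb R^{2q}$ is a product of compact intervals, possibly degenerate. It has a basis of Stein neighbourhoods $Y\cap Q^\varepsilon$, where $Q^\varepsilon$ is the open $\varepsilon$-neighbourhood in the maximum norm. Holomorphic objects "on $\Delta$" are germs along $\Delta$. Every sheaf on $\Delta$ is bounded on a small neighbourhood. Put $\Delta_j=Y\cap[-j,j]^{2q}$.

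We use Grauert's Oka principle [Gr] in the following form.

> **(G)** On a block, the holomorphic and topological classifications of vector bundles coincide.

For reduced $Y$, apply [Gr] to the neighbourhoods $Y\cap Q^\varepsilon$. The general case follows because $\mathcal O(\Delta)\to\mathcal O_{\rm red}(\Delta)$ is surjective with nilpotent kernel. It therefore induces a bijection on isomorphism classes of finitely generated projective modules.

**Lemma 2.3.** *Let $\Delta$ be an open and closed subset of a block, and $M$ a sheaf on $\Delta$ with $f_M\ge n+1$.*

1. *$M$ has a direct summand isomorphic to $\mathcal O$.*
2. *Every isomorphism $\Phi:M\oplus\mathcal O^k\to M'\oplus\mathcal O^k$ is stably equal to an isomorphism $M\to M'$.*

*Proof.* We first make a general position argument. Let $L$ be a sheaf on $\Delta$ with $f_L\ge n+1+r$, and let $\iota:\mathcal O^r\to L$ be a split injection. On a Stein neighbourhood $V$, choose generators $s_1,\dots,s_m$ of $L$ and a map $\phi:L\to\mathcal O^{m'}$ whose components generate $L^\vee$. The matrix $A=(\phi(s_1),\dots,\phi(s_m))$ has rank $f_L(y)$ at $y$. After shrinking $V$, this rank is at least $n+1+r$ everywhere.

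Consider the analytic set
$$\{(y,v)\in V\times\mathbb C^m:\ \operatorname{rank}(\phi\iota(y),A(y)v)\le r\}.$$
Its fibres over $V$ are linear subspaces of codimension at least $n+1$. So it has dimension less than $m$, and its projection to $\mathbb C^m$ has measure zero. For $v$ outside this projection, $(\phi\iota,Av)$ is injective on all fibres, and so has a left inverse by Cartan B. Thus $(\iota,\sum v_js_j):\mathcal O^{r+1}\to L$ is a split injection for almost all $v$.

The case $r=0$ proves part 1. For part 2 we may assume $k=1$, by induction. Put $L=M\oplus\mathcal O$, $s=(0,1)$ and $s'=\Phi^{-1}(0,1)$. By the case $r=1$, there is a section $s''$ such that both $(s,s'')$ and $(s',s'')$ are split injections $\mathcal O^2\to L$.

An automorphism that exchanges the two basis vectors of such a summand and fixes a complement is $\equiv1$. Composing two of them gives an automorphism $\tau\equiv1$ with $\tau s=s'$. Then $\Phi\tau$ maps $\mathcal O$ onto $\mathcal O$, and induces the required isomorphism of quotients. ∎

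**Proposition 2.4 (patching).** *Let $M_j$ be sheaves on $\Delta_j$, and let $\Phi_j:M_{j+1}\oplus\mathcal O^{k_j}\to M_j\oplus\mathcal O^{l_j}$ be isomorphisms on $\Delta_j$. Suppose that:*

- *$\sigma_{M_j}\le B$ on $\Delta_j$, with $B$ independent of $j$;*
- *there is a bounded function $\rho:Y\to\mathbb Z$ such that each $\mu_{M_j}-\rho$ is locally constant on $\Delta_j$.*

*Then there are a bounded sheaf $M$ on $Y$ and stable isomorphisms $\psi_j:M\to M_j$ on $\Delta_j$ with $\Phi_j\psi_{j+1}\equiv\psi_j$.*

*Proof.* Add a constant to $\rho$ so that $\rho\ge B+n+1$. Divide $\Delta_j$ into the finitely many open and closed pieces on which $\mu_{M_j}-\rho$ is constant. On each piece, add free summands, or remove them by Lemma 2.3(1), until $\mu_{M_j}=\rho$. Removal is possible because $f=\mu-\sigma\ge n+1$ as long as $\mu\ge\rho$.

For the modified sheaves, the stable morphism $\Phi_j$ is still represented by an isomorphism $M_{j+1}\oplus\mathcal O^k\to M_j\oplus\mathcal O^l$, where $k,l$ are now locally constant. Comparing fibre dimensions gives $k=l$. By Lemma 2.3(2), it is represented by an isomorphism $M_{j+1}\to M_j$ on $\Delta_j$.

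These isomorphisms glue the $M_j$ along the increasing open cover $Y\cap(-j,j)^{2q}$. The resulting sheaf $M$ has $\mu_M=\rho$. ∎

## 3. An Oka principle for idempotents

Let $N$ be a bounded sheaf on $Y$, and let $e\in\operatorname{End}N$ satisfy $e^2\equiv e$. A *splitting* of $e$ on an open set $V$ is a triple $\xi=(M,i,r)$. Here $M$ is a sheaf on $V$ generated by finitely many sections, and $i:M\to N$, $r:N\to M$ are morphisms with
$$ri\equiv1,\qquad ir\equiv e.$$
For two splittings on $V$, the map $r'i:M\to M'$ is a stable isomorphism. It is compatible with the stable classes of $i,i'$ and of $r,r'$.

Choose $\alpha:N\to\mathcal O^m$ and $\beta:\mathcal O^m\to N$ with $e-e^2=\beta\alpha$. Using the entire function
$$g(t)=\frac{\exp(2\pi\sqrt{-1}\,t)-1}{t-t^2}=\sum_k g_kt^k,$$
define a matrix function on $Y$, fibre by fibre:
$$u=u(e;\alpha,\beta)=1+\alpha\, g(e)\,\beta .$$
The identity $\det(1+AB)=\det(1+BA)$ gives
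$$\det u(y)=\exp\big(2\pi\sqrt{-1}\operatorname{tr}e(y)\big),\tag{1}$$
where the trace is taken on $N(y)$. So $u(y)$ is invertible.

The function $u$ is continuous, even though the fibres $N(y)$ jump. Indeed, $u=1+\sum g_kw_k$ with $w_k=\alpha e^k\beta$, and
$$w_{k+2}=w_{k+1}-w_kw_0 .$$
Hence $\|w_k\|\le\max(\|w_0\|,\|w_1\|)(1+\|w_0\|)^k$, and $u$ is a continuous function of the two matrices $w_0,w_1$. We obtain a class
$$[u]\in[Y,GL]=K^1(Y),\qquad GL=\varinjlim GL_m(\mathbb C).$$

**Theorem D.** *The endomorphism $e$ has a splitting on $Y$ if and only if:*

- *(i) $[u]=0$ in $K^1(Y)$, and*
- *(ii) there is a bounded function $\rho:Y\to\mathbb Z$ such that $\operatorname{tr}e-\rho$ is continuous.*

*If $Y$ has finitely many irreducible components, then (i) implies (ii).*

### 3.1. The null-homotopy of a splitting

For $V$ an open set or a block, let $\mathcal N(V)$ be the set of homotopies from $u|_V$ to $1$ in $GL$, up to homotopy relative to both ends. If it is non-empty, it is a torsor under $[V,\Omega GL]$, acting by pointwise multiplication.

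Bott periodicity identifies this group with $K^0(V)$. The image bundle of a continuous idempotent matrix $p$ corresponds to the loop $1+(z-1)p$, $|z|=1$. We write the action additively.

**Lemma 3.1.** *Each splitting $\xi=(M,i,r)$ on $V$ determines an element $\nu(\xi)\in\mathcal N(V)$, compatibly with restriction, such that:*

1. *$\nu(\xi)=\nu(\xi')$ if there is an isomorphism $\Phi:M\to M'$ with $i'\Phi\equiv i$ and $\Phi r\equiv r'$.*
2. *$\nu(\xi\oplus P)=\nu(\xi)+[P]$ if $P$ is locally free and generated by finitely many sections. Here $i,r$ are extended by zero to $M\oplus P$.*

*Moreover, $\operatorname{tr}e-\mu_M$ is continuous on $V$.*

*Proof.* Call a family of linear maps between fibres of sheaves, possibly with parameters, *continuous* if it is locally a finite linear combination of sheaf morphisms with continuous coefficients. Composites of such families are continuous. Between free sheaves this is ordinary continuity.

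If $\beta':\mathcal O^{m'}\to L$ is surjective, a partition of unity writes any null endomorphism of $L$ fibrewise as $\beta'\alpha'$, with $\alpha'$ continuous. This does not require $V$ to be Stein.

For $0\le\theta\le\pi/2$ put $c=\cos\theta$, $s=\sin\theta$, and
$$e_\theta=\begin{pmatrix}c^2e&cs\,i\\ cs\,r&s^2\end{pmatrix}\in\operatorname{End}(N\oplus M).$$
Extend $\alpha,\beta$ by zero to $N\oplus M$. Direct calculation gives
$$e_\theta-e_\theta^2=c^4\beta\alpha+cs\,R_\theta,\qquad 
R_\theta=\begin{pmatrix}cs(e-ir)&c^2(i-ei)\\ c^2(r-re)&cs(1-ri)\end{pmatrix}.$$
The four morphisms in parentheses are null. So $R_\theta=\beta'_\theta\alpha'_\theta$ for continuous families passing through some $\mathbb C^{m'}$. Put
$$\alpha_\theta=\begin{pmatrix}c^2\alpha\\ \sqrt{cs}\,\alpha'_\theta\end{pmatrix},\qquad 
\beta_\theta=\big(c^2\beta,\ \sqrt{cs}\,\beta'_\theta\big).$$
Then $e_\theta-e_\theta^2=\beta_\theta\alpha_\theta$. By the argument given for $u$, the matrix $u(e_\theta;\alpha_\theta,\beta_\theta)$ is invertible and continuous in $(y,\theta)$. It equals $u\oplus1$ at $\theta=0$ and $1$ at $\theta=\pi/2$. Let $\nu(\xi)$ be the class of this homotopy.

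This class does not depend on the factorization of $R_\theta$. Two choices $(\alpha',\beta')$ and $(\alpha'',\beta'')$, padded with zeros, are joined by
$$\begin{pmatrix}\cos t\ \alpha'\\ \sin t\ \alpha''\end{pmatrix},\qquad(\cos t\ \beta',\ \sin t\ \beta''),\qquad 0\le t\le\pi/2 .$$
Permuting the auxiliary coordinates does not change the class either. Such a permutation can be joined to the identity in their general linear group, and conjugation by that group fixes both ends of the homotopy.

For part 1, use $\Phi$ to identify $M$ with $M'$, and interpolate linearly between $(i,r)$ and $(i',r')$. The resulting $R_\theta$ is a finite combination of null morphisms whose coefficients are continuous in both parameters. It can therefore be factored continuously in both parameters. This gives the required homotopy.

For part 2, write $1_P=\beta_P\alpha_P$. Then $p=\alpha_P\beta_P$ is a continuous idempotent matrix with image isomorphic to $P$. Adding $P$ adds the diagonal entry $s^2\,1_P$ to $e_\theta$ and the diagonal entry $cs\,1_P$ to $R_\theta$. So the homotopy acquires the direct summand
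$$1+c^2s^2g(s^2)\,p=1+\big(\exp(2\pi\sqrt{-1}\,s^2)-1\big)p .$$
This is the Bott loop of $P$.

Finally, a null endomorphism has continuous fibrewise trace, because locally $\operatorname{tr}(\beta'\alpha')=\operatorname{tr}(\alpha'\beta')$. The last assertion follows from
$$\operatorname{tr}e-\mu_M=\operatorname{tr}(e-ir)-\operatorname{tr}(1-ri).\qquad ∎$$

**Lemma 3.2.** *Near every point, $e$ has a splitting in which $M$ is a direct summand of $N$.*

*Proof.* The ring $\mathcal O_y[e]\subset\operatorname{End}N_y$ is commutative and finite over the Henselian local ring $\mathcal O_y$. It is therefore a finite product of local rings, so idempotents lift from any of its quotients. Thus there is an idempotent germ $p\equiv e$. Take $M=pN$. ∎

### 3.2. Proof of Theorem D

Lemma 3.1 shows that (i) and (ii) are necessary.

Conversely, assume both and fix $\nu_0\in\mathcal N(Y)$. For a splitting $\xi$ on a block $\Delta$, define $\delta(\xi)\in K^0(\Delta)$ by
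$$\nu(\xi)=\nu_0|_\Delta+\delta(\xi).$$
Call $\xi$ *normalized* if $\delta(\xi)\in\mathbb Z[\mathcal O]$. This property passes to smaller blocks.

**Step 1. Every splitting on a block can be normalized.** Since $\Delta$ is compact, there is a topological bundle $P$ with $\delta(\xi)+[P]\in\mathbb Z[\mathcal O]$. By (G) we may take $P$ holomorphic. Then $\xi\oplus P$ is normalized.

**Step 2. If $\xi,\xi'$ are normalized splittings on a block, then $r'i$ is represented by an isomorphism $M\oplus\mathcal O^k\to M'\oplus\mathcal O^l$.** Lemma 2.2 represents $r'i$ by an isomorphism $M\oplus\mathcal O^{m'}\to M'\oplus P$. Lemma 3.1 then gives
$$\delta(\xi)+m'[\mathcal O]=\delta(\xi')+[P].$$
Hence $P$ is topologically stably trivial. By (G) it is holomorphically stably trivial. Add a free sheaf to both sides.

**Step 3. Every block carries a splitting.** Write $\Delta=Y\cap Q$. By Lemma 3.2, splittings exist over all cells of a sufficiently fine grid in $Q$. It therefore suffices to treat a box $Q$ cut by a hyperplane parallel to a face into boxes $Q',Q''$ over which splittings exist.

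Normalize both splittings and apply Step 2 on $Y\cap Q'\cap Q''$. After adding free summands, the two sheaves are isomorphic there, compatibly with the stable classes of $i$ and $r$. We have
$$Q'^\varepsilon\cap Q''^\varepsilon=(Q'\cap Q'')^\varepsilon,\qquad Q'^\varepsilon\cup Q''^\varepsilon=Q^\varepsilon.$$
So for small $\varepsilon$ the sheaves glue on $Y\cap Q^\varepsilon$, and so do the stable morphisms. Since $Y\cap Q^\varepsilon$ is Stein, the glued stable morphisms are represented by morphisms. This gives a splitting on $\Delta$.

**Step 4. Passage to $Y$.** Choose normalized splittings $(M_j,i_j,r_j)$ on $\Delta_j$. Step 2 gives isomorphisms $\Phi_j\equiv r_ji_{j+1}$ of the form required in Proposition 2.4.

By Lemma 3.2, $M_j$ is locally stably isomorphic to a direct summand of $N$. Hence $\sigma_{M_j}\le\sup\mu_N$. By (ii) and Lemma 3.1, the integer-valued function $\mu_{M_j}-\rho$ is continuous, hence locally constant.

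Proposition 2.4 now gives a bounded sheaf $M$ and compatible stable isomorphisms $\psi_j$. The stable morphisms $i_j\psi_j$ and $\psi_j^{-1}r_j$ glue over $Y$. With Lemma 2.1, they give a splitting on $Y$.

**The last assertion.** Assume (i). By (1) there is a continuous function $\lambda$ such that $\rho=\operatorname{tr}e-\lambda$ is integer-valued. Let $Z$ be an irreducible component of $Y$. On the dense connected subset of $Z$ where $\mu_N$ is minimal, the fibres of $N$ form a vector bundle. There $\rho$ is continuous, so it has a constant value $\rho_Z$.

By Lemmas 3.1 and 3.2, every point has a neighbourhood on which $\rho$ varies by at most $\sup\mu_N$. Thus $|\rho-\rho_Z|\le\sup\mu_N$ on $Z$. With finitely many components, $\rho$ is bounded. ∎

## 4. Proof of Theorem C

Return to $Y=W^{-1}(0)$, and embed $X$ as a closed submanifold of some $\mathbb C^q$. We use the following local facts [Ei, Bu].

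- The cokernel functor identifies the homotopy category of matrix factorizations over $\mathcal O_{X,y}$ with the category of MCM $\mathcal O_{Y,y}$-modules and stable morphisms.
- The first syzygy in a minimal resolution of an MCM module has no free summand.
- An MCM module without free summands has constant Betti numbers.
- $\operatorname{Ext}^{>0}(M,\mathcal O_{Y,y})=0$ for $M$ MCM.

**Lemma 4.1.** *For $U$ Stein, $\operatorname{cok}$ is an equivalence from $\mathsf T(U)$ to the category of bounded MCM sheaves on $Y_U$ with stable morphisms.*

*Proof.* By Cartan B, morphisms in $\mathsf T(U)$ are the sections of the even cohomology sheaf of the Hom complex. This sheaf vanishes off $Y$. On $Y$ it is $\underline{\mathcal Hom}(\operatorname{cok}b,\operatorname{cok}b')$, by the local theorem. This proves full faithfulness.

For a bounded MCM sheaf $M$, Lemma 2.1 gives a surjection $\mathcal O_U^m\to M$. Its kernel is locally free of rank $m$ by the Auslander–Buchsbaum formula. Multiplication by $W$ factors through this kernel, which gives a factorization with cokernel $M$. ∎

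### Full faithfulness

We prove this for every Stein open $U$. Let $M=\operatorname{cok}b$. The exact sequence
$$0\to M\to E^1|_{Y_U}\to E^0|_{Y_U}\to M\to0$$
gives a morphism $\tau:M[-2]\to M$ with perfect cone. For $C\in D^b_{\rm coh}$, Cartan B and the local-to-global spectral sequence give
$$\operatorname{Hom}_D(M[-k],C)=\Gamma\big(Y_U,\mathcal Ext^k(M,C)\big).\tag{2}$$

The vanishing of $\operatorname{Ext}^{>0}(-,\mathcal O_{Y,y})$ on MCM modules has two consequences, both checked on stalks. First, if $P$ is locally perfect with cohomology in degrees $\le t$, then
$$\mathcal Ext^k(M,P)=0\qquad(k>t).\tag{3}$$
Second, the periodic resolution of $M$ shows that for every sheaf $M'$, composition with $\tau^k$ gives
$$\underline{\mathcal Hom}(M,M')\cong\mathcal Ext^{2k}(M,M')\qquad(k\ge1).\tag{4}$$

Consider the natural map
$$\varinjlim_k\operatorname{Hom}_D(M[-2k],C)\to\operatorname{Hom}_{D_{sg}}(M,C).$$
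It is surjective: by (2) and (3), a high power of $\tau$ factors through any morphism $C'\to M$ with locally perfect cone. It is injective: a morphism that vanishes in $D_{sg}$ factors through a locally perfect object, and so is killed by a power of $\tau$. Together with (2), (4) and Lemma 4.1, this proves full faithfulness.

### The essential image

Let $C$ have cohomology in degrees $[-t,t]$. In a minimal free resolution of $C_y$, the syzygies from step $t+d$ on are MCM without free summands. So $h_k(C,y)$ is independent of $k$ for $k\ge t+d$. Fix $l$ with $2l>t+d$.

By Cartan A and B we can kill the top cohomology of $C$ on $\Delta_j$ by a finite free sheaf, and repeat. This represents $C$ on $\Delta_j$ by a complex
$$Z_j\to F_j^{-2l+1}\to\dots\to F_j^{t},\tag{5}$$
where the $F_j^k$ are finite free and $Z_j$ is an MCM sheaf in degree $-2l$. The projection $\pi_j:C\to Z_j[2l]$ has perfect cone.

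Comparison with a minimal resolution, and the Euler characteristic of the fibres of (5), give
$$\sigma_{Z_j}=h_\infty(C,\cdot),\qquad \mu_{Z_j}-\chi(C,\cdot)\ \text{ is constant on }\Delta_j .\tag{6}$$

Suppose that $C\cong M=\operatorname{cok}b$ in $D_{sg}(Y)$. Since $Z_j[2l]\cong Z_j$ in the singularity category, full faithfulness shows that $M$ and $Z_j$ are stably isomorphic on $\Delta_j$. By Lemma 2.2 and (6), $h_\infty(C,\cdot)=\sigma_M$ and $\chi(C,\cdot)-\mu_M$ is locally constant. So the two conditions are necessary.

Conversely, assume them. On $\Delta_j$, the identity of $C$ lifts to a chain map from the complex (5) for $j+1$ to the one for $j$. Its component $\phi_j:Z_{j+1}\to Z_j$ satisfies $\phi_j[2l]\,\pi_{j+1}=\pi_j$. Its cone is a bounded exact sequence
$$0\to Z_{j+1}\to Z_j\oplus F_{j+1}^{-2l+1}\to\cdots$$
whose remaining terms are free. Splitting this sequence from the right shows that $\phi_j$ is represented by an isomorphism $Z_{j+1}\oplus\mathcal O^{k_j}\to Z_j\oplus\mathcal O^{l_j}$.

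By (6), Proposition 2.4 applies. It gives a bounded sheaf $M$ with compatible stable isomorphisms $\psi_j:M\to Z_j$. By Lemma 2.2, $M$ is MCM.

Fix $k$ with $2k>t$. By (3) and (4), $\pi_j$ induces isomorphisms on $\Delta_j$
$$\mathcal Ext^{2k}(M,C)\cong\mathcal Ext^{2k+2l}(M,Z_j)\cong\underline{\mathcal Hom}(M,Z_j).$$
Thus the $\psi_j$ glue to a global section of $\mathcal Ext^{2k}(M,C)$. By (2) this is a morphism $w:M[-2k]\to C$.

On $\Delta_j$, the composite $\pi_jw$ is a shift of $\psi_j\tau^{k+l}$, which has perfect cone. So $w$ has locally perfect cone, and $C\cong M[-2k]\cong M$ in $D_{sg}(Y)$. By Lemma 4.1, $C$ is in the essential image.

### When the functor is an equivalence

By (6), $h_\infty$ vanishes on $Y^*$, while $\chi$ is locally bounded on $Y$ and locally constant on $Y^*$.

Suppose $S$ is finite. Then $h_\infty$ is bounded. Each component of $Y^*$ either meets a fixed compact neighbourhood of $S$ or is a connected component of $Y$. So $\chi$ is bounded on the union of the components of $Y$ meeting $S$, and constant on each other component. Hence every $C$ is in the essential image.

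Suppose $S$ is infinite. Compact analytic subsets of $X$ are finite, so $S$ contains an infinite closed discrete set $\{p_1,p_2,\dots\}$. The local rings $\mathcal O_{Y,p_m}$ are not regular, so their residue fields have infinite projective dimension. The coherent sheaf $C=\bigoplus_m\mathbb C_{p_m}^{\oplus m}$ therefore has $h_\infty(C,p_m)\ge m$. It is not in the essential image. ∎

## 5. Proof of Theorem A

**Part 1.** For MCM sheaves, $\underline{\mathcal Hom}(M,M')$ is supported on $S$. Its sections over $Y$ and over $Y_U$ therefore agree. By Lemma 4.1, restriction is fully faithful.

Let $M=\operatorname{cok}b$ with $b\in\mathsf T(U)$. Choose holomorphic vector fields $v_1,\dots,v_m$ generating $TX$, and put $W_k=v_k(W)$. Differentiating $\varphi\psi=W$ in local frames gives
$$W_k=v_k(\varphi)\psi+\varphi\, v_k(\psi).$$
So $W_k$ is a null endomorphism of $M$, and it vanishes in $D_{sg}(Y_U)$.

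Let $C_U$ be the Koszul complex of $W_1,\dots,W_m$ with coefficients in $M$. It is formed by taking successive cones of the $W_k$. By induction, each of these cones is a direct sum of shifts of $M$ in $D_{sg}(Y_U)$, so the next $W_k$ acts on it by zero. In particular $M$ is a direct summand of $C_U$ in $D_{sg}(Y_U)$.

The cohomology of $C_U$ is supported on $S$, which is closed in $Y$. So its extension by zero $C$ lies in $D^b_{\rm coh}(\mathcal O_Y)$. All the numbers $h_k(C,y)$ are at most $2^m\sup\operatorname{rk}E^0$. Hence $h_\infty$ and $\chi$ are bounded, and Theorem C gives $a\in\mathsf T(X)$ with $\operatorname{cok}a\cong C$. Full faithfulness of $\mathsf T(U)\to D_{sg}(Y_U)$ shows that $b$ is a direct summand of $a|_U$.

**Part 2.** If $a|_U\cong b$, Lemma 2.2 gives $\operatorname{cok}a\oplus\mathcal O^m\cong M\oplus P$ on $Y_U$. So (a) implies (b). Clearly (b) implies (c).

Assume (c). By part 1 there are a bounded MCM sheaf $N$ on $Y$, an endomorphism $e\equiv e^2$ of $N$, and a splitting $\xi=(M,i,r)$ of $e$ on $Y_U$. On $Y^*$ the sheaf $N$ is locally free, so $\xi_0=(0,0,0)$ is a splitting there. On $Y_U^*$ both $i$ and $r$ are null, so Lemma 3.1 gives
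$$\nu(\xi)=\nu(\xi_0)+[M].$$
Hence the elements
$$\nu(\xi)+\kappa'\in\mathcal N(Y_U),\qquad \nu(\xi_0)+\kappa\in\mathcal N(Y^*)$$
agree on $Y_U^*$.

Choose representatives, and a homotopy $H(y,\theta,t)$ from the first to the second over $Y_U^*$, relative to the ends. Choose a continuous function $\eta:Y\to[0,1]$ equal to $0$ near $S$ and to $1$ near $Y\setminus U$. Then $H(y,\theta,\eta(y))$, extended by the two representatives, is a null-homotopy of $u$ on $Y$. This is condition (i) of Theorem D.

Put $\rho=\mu_M+\operatorname{rk}\kappa'$ on $Y_U$ and $\rho=\operatorname{rk}\kappa$ on $Y^*$. The definitions agree on the overlap, and $\rho$ is bounded. By Lemma 3.1, $\operatorname{tr}e-\rho$ is continuous. This is condition (ii).

So $e$ has a splitting $(M',i',r')$ on $Y$. The sheaf $M'$ is locally stably isomorphic to a summand of $N$, so it is MCM. On $Y_U$ it is stably isomorphic to $M$. Lemma 4.1 now gives (a). ∎

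## 6. Proof of Theorem B

Let $S$ be discrete. The sheaves of stable morphisms are supported on $S$, so their sections are products of stalks. Hence the germ functor is fully faithful on $\mathsf T(X)$, and on $\mathsf T(U)$ for $U=\bigsqcup B_p$.

By Theorem A(1), every bounded family is a direct summand of an object in the image. By the proof of Lemma 3.2, idempotents in $\mathsf T_p$ split without increasing the number of generators of the cokernel. So the bounded product is idempotent complete. This proves the first assertion.

We now evaluate condition (c) of Theorem A, using two topological theorems.

- For small balls, $Y\cap B_p$ is the open cone on $L_p$, and $L_p$ is $(d-3)$-connected [Mi, Theorems 2.10 and 5.2]. These results apply because an isolated singularity is polynomial in suitable local coordinates.
- A Stein space of dimension $n$ has the homotopy type of a CW complex of dimension at most $n$ [Ha]. For $Y$ we have $n=d-1$.

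In particular $K^0(Y_U)=\prod_p\mathbb Z$ and $K^0(Y_U^*)=\prod_pK^0(L_p)$.

**The case $d=1$.** Here $Y_U^*$ is empty, so (c) holds.

**The case $d=2$.** The connected components of $Y^*$ are open Riemann surfaces, one for each irreducible component of $Y$. Each link is a union of circles, one for each branch. Classes in $K^0$ of these spaces are determined by their ranks. So (c) is exactly the condition in part 2.

**The case $d\ge3$.** The links are connected. Put $x=([M_p]-\operatorname{rk}M_p)_p$. Condition (c) implies $\partial x=0$.

Conversely, suppose $\partial x=0$. Mayer–Vietoris writes $x$ as a difference of classes from $Y^*$ and $Y_U$. Subtracting their ranks shows that $x$ is the restriction of a class $\kappa\in K^0(Y^*)$ of rank zero. The ranks of the $M_p$ are bounded, so (c) follows. Thus
$$(b_p)\text{ is in the essential image}\iff\partial x=0.\tag{7}$$

Let $\mathbf k\to KU$ be the cover of the K-theory spectrum that keeps exactly the homotopy groups in degrees $\ge d-2$. Each $L_p$ is $(d-3)$-connected and $x$ has rank zero. So $x$ lifts to a class $\tilde x\in\prod_p\mathbf k^0(L_p)$, and $\partial x$ is the image of $\partial\tilde x\in\mathbf k^1(Y)$.

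The bottom Postnikov map of $\mathbf k$ induces a homomorphism
$$\mathbf k^1(Y)\to H^{d-1}(Y;\pi_{d-2}KU).\tag{8}$$
The fibre $F$ of the Postnikov map has homotopy groups only in degrees $\ge d-1$. Since $Y$ has homotopy dimension at most $d-1$, we get $F^1(Y)=0$. So (8) is injective.

If $d$ is odd, then $\pi_{d-2}KU=0$. Hence $\partial x=0$, which proves part 1.

Let $d=2k+2\ge4$. The Postnikov map sends $\tilde x$ to a family of classes
$$\gamma_p\in H^{2k}(L_p;\mathbb Z)=\operatorname{Hom}(\pi_{2k}L_p,\mathbb Z).$$
Here $\gamma_p$ is the map $\pi_{2k}L_p\to\pi_{2k}BU=\mathbb Z$ induced by $M_p$. By (7) and (8), the family is in the essential image whenever $\partial(\gamma_p)_p=0$. If the links are rational homology spheres, all $\gamma_p$ vanish.

By Bott's integrality theorem, $c_k$ takes the value $\pm(k-1)!$ on a generator of $\pi_{2k}BU$. So $c_k(M_p)=\pm(k-1)!\,\gamma_p$, with a sign independent of $p$. For $k=1,2$, the condition $\partial(c_k(M_p))_p=0$ is therefore sufficient. It is necessary for every $k$: if $x$ is the restriction of $\kappa$, then $(c_k(M_p))_p$ is the restriction of $c_k(\kappa)$. This proves part 3.

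**Part 4.** Let $d$ be even and take, on $X=\mathbb C^d$,
$$W=z_1^2+\dots+z_{d-1}^2-t^2(1-t).$$
Then $S=\{0\}$. Choose anticommuting Hermitian involutions $\Gamma_1,\dots,\Gamma_{d-1}$ of size $2^{d/2-1}$, and put $\Gamma(z)=\sum z_j\Gamma_j$. Near $0$ we have the factorization
$$\varphi=\Gamma(z)-t\sqrt{1-t},\qquad\psi=\Gamma(z)+t\sqrt{1-t}.$$

For small $\varepsilon>0$, the real points of $Y$ with $\varepsilon\le t\le1$ form a $(d-1)$-disc in $Y^*$. Its boundary sphere lies in $Y_U^*$. On this sphere, $\operatorname{coker}\varphi$ is the $+1$-eigenbundle of $\Gamma(z/|z|)$. The reduced class of this bundle generates $\tilde K^0(S^{d-2})=\mathbb Z$ [ABS].

Every class from $Y^*$, and every class from the contractible space $Y_U$, has zero reduced class on this sphere. So (c) fails. ∎

**Example 6.1 (boundedness is a separate obstruction).** Take
$$X=\{(z,w)\in\mathbb C^2:-\tfrac12<\operatorname{Re}(z-w)<\tfrac32\},\qquad W=\sin\pi z\,\sin\pi w.$$
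Then $Y$ is an infinite chain $\dots,A_j,A'_j,A_{j+1},\dots$ of strips $A_j=\{z=j\}$ and $A'_j=\{w=j\}$. It is contractible, so $K^1(Y)=0$. Prescribe the cokernel $\mathcal O_{A'_j}$ at each node $(j,j)$, and $0$ at the other nodes. Theorem B(2) would require $m_{A_{j+1}}=m_{A_j}+1$ for all $j$, which has no bounded solution. So this family is not in the essential image, and condition (ii) cannot be dropped from Theorem D.

**Example 6.2 (contrast with algebraic geometry).** Let $W=x^2+y^3+z^7$ on $\mathbb C^3$. The ring $\mathbb C[x,y,z]/(W)$ is factorial [Sa], but the analytic local ring $\mathcal O_{Y,0}$ is not [Bri]. Choose a non-free reflexive $\mathcal O_{Y,0}$-module of rank one. It is MCM, since $Y$ is a normal surface. By Theorem B(1), it is stably isomorphic to the cokernel at $0$ of a factorization by matrices of entire functions. No polynomial factorization has this property, because its cokernel has trivial determinant in the divisor class group.
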